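\documentclass[a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\Ps}{\mathcal P}
\newcommand{\Sg}{\Sigma}
\newcommand{\Loc}{\X[\Sg_*]}
\newcommand{\Csp}{\mathsf{Csp}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\yo}{\mathsf y}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
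\newcommand{\To}{\Rightarrow}
\newcommand{\wh}{\widehat}
\newcommand{\df}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator*{\colim}{colim}

\title{Bicategories and $(\infty,2)$-Categories of Adjoint Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The calculus of lax fractions of Manuell and Sousa turns chosen morphisms of a 2-category into left adjoints with invertible unit, subject to Beck--Chevalley conditions. We extend it to arbitrary left adjoints, to lax squares and to $(\infty,2)$-categories. The new calculus has two axioms. Up to saturation of the class of squares, they are necessary as well as sufficient for the universal solution to be given by fractions. We also show that the bicategory of Manuell and Sousa is universal among all $(\infty,2)$-categories, and we prove their coherence conjecture. Finally, with no hypothesis on the morphisms and squares, we compute the universal solution by fractions in a finite cocompletion.
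\end{abstract}

\tableofcontents

\section{Introduction}

Gabriel and Zisman \cite{GZ} showed that, under Ore conditions, the morphisms of a localised category are fractions $r^{-1}f$. Pronk \cite{Pronk} carried this over to bicategories, and Sousa \cite{Sousa} replaced inverses by right adjoint retractions in order-enriched categories. Manuell and Sousa \cite{MS} combined the two. They start from a class of morphisms and pseudo-commutative squares in a 2-category, subject to six axioms. They then build the universal bicategory in which the morphisms become \emph{laris} (left adjoints with invertible unit) and the squares become Beck--Chevalley squares. Its 1-cells are fractions $r_*f$, where $r_*$ is right adjoint to $r$.

Those axioms are sufficient conditions, and they exclude the best known bicategory of such fractions: in the bicategory of cospans the units are not invertible. Here we find the exact conditions for a calculus of this kind.

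Our data are an $(\infty,2)$-category $\X$, for instance a bicategory, and a class $\Sg$ of 1-cells and lax squares, closed under composition. Let $\Loc$ be obtained by universally making these into left adjoints and Beck--Chevalley squares. A cospan $a=(A\xrightarrow fI\xleftarrow rB)$ with $r\in\Sg$ gives a fraction $r_*f$. A morphism from $a$ to $b=(g,t)$ consists of a 1-cell $x$ and 2-cells $t\To xr$ and $xf\To g$, and it gives a 2-cell $r_*f\To t_*g$. Certain morphisms $b\to b'$, the \emph{extensions}, come from squares of $\Sg$ and so give invertible 2-cells.

Our two axioms say that squares of $\Sg$ complete all spans with one leg in $\Sg$, and that they are universal up to extension (Definition~\ref{def:calculus}). The main result, Theorem~\ref{thm:main}, states that every 1-cell of $\Loc$ is then a fraction, and that the 2-cells are given by the filtered colimit
\[
\Map(r_*f,\,t_*g)\;\simeq\;\colim_{\text{extensions } b\to b'}\Map(a,b').
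\]
Conversely, if $\Loc$ is given by fractions in this way, then the axioms hold once we add to $\Sg$ the squares that become Beck--Chevalley in any case. The theorem also recognises the functor $\X\to\Loc$ by conditions that can be checked directly.

In Section~\ref{sec:laris} we recover the hom-categories of \cite{MS} and show that their bicategory is universal among all $(\infty,2)$-categories. We also prove the conjecture in \cite[\S3.2]{MS} that any two $\Sg$-paths with the same ends are equivalent, for schemes of every level. In Section~\ref{sec:arbitrary} we drop all hypotheses on $\Sg$ and show that $\Loc$ is still computed by fractions, provided that the denominators may end in finite colimits of objects of $\X$. Two technical proofs are placed in the appendices.

We mention some related work. The universal property of spans is due to Hermida \cite[Theorem~A.2]{Hermida}; for $(\infty,2)$-categories it was formulated by Gaitsgory and Rozenblyum, with proofs in \cite{Macpherson,Stefanich}. Adjoints without prescribed squares are added by means of zigzags of unbounded length in \cite{DPP,RR,Abellan}. Chu \cite{Chu} studies localisations with Beck--Chevalley conditions in the presentable setting. For Pronk's calculus, recognition theorems appear in \cite{Pronk,Tommasini} and a filtered colimit formula in \cite{BPS}. Fractions in $\infty$-categories are treated in \cite[\S7.2]{Cisinski} and, through lifting conditions, in \cite{CKL}. Our method is to identify the representable presheaves on $\Loc$ as free objects. We take this strategy from \cite{Cisinski,Macpherson,Stefanich}, and it is also used in \cite{Abellan}.

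We use the language of \cite{HTT,AHM}. Fix $0\le n\le\infty$. An \emph{$n$-category} is an $\infty$-category with $(n-1)$-truncated mapping spaces. These form $\Cat_n$, and $\tau$ denotes $(n-1)$-truncation of spaces. An \emph{$(n+1,2)$-category} is an $(\infty,2)$-category whose hom-categories are $n$-categories. Thus $n=0$ gives order-enriched categories, $n=1$ gives bicategories and pseudofunctors \cite{Campbell}, and $n=\infty$ is no restriction. Throughout, $\X$ is a small $(n+1,2)$-category with a specified set of objects. Classes of 1-cells and squares are closed under invertible 2-cells, but need not contain all equivalences. A \emph{presheaf} is a functor $\X^\op\to\Cat_n$. Presheaves form $\Ps$, with Yoneda embedding $\yo\colon\X\to\Ps$.

\section{A calculus of adjoint fractions}

A \df{square} $\sigma=(f,f',\sigma)\colon s\to s'$ is a diagram
\[
\begin{tikzcd}
A\ar[r,"s"]\ar[d,"f"']&A'\ar[d,"f'"]\\
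C\ar[r,"s'"']\ar[ur,Rightarrow,shorten <=6pt,shorten >=6pt,"\sigma"]&C'
\end{tikzcd}
\]
in which $\sigma\colon s'f\To f's$ need not be invertible. Its vertical pasting with $\rho\colon s'\to s''$ is written $\rho\odot\sigma$. If $s$ and $s'$ have right adjoints and the mate $\sigma_*\colon fs_*\To s'_*f'$ is invertible, then $\sigma$ is a \df{Beck--Chevalley square}, or BC square.

A \df{class} $\Sg$ consists of some 1-cells and some squares between them, the \df{$\Sg$-squares}. It is a \df{system} if its 1-cells contain the identities and are closed under composition, and its squares contain the identity squares $(1,1,\id)\colon s\to s$ and are closed under $\odot$. An \df{extension} of a 1-cell $t\colon B\to J$ of $\Sg$ is a $\Sg$-square $(1_B,z,\epsilon)\colon t\to t'$, often denoted just by $z$. Unless stated otherwise, $\Sg$ is a system.

For an object $e$ of an $(\infty,2)$-category $\E$, the \emph{lax coslice} $e{\downarrow}\E$ has as objects the 1-cells $u\colon e\to a$. Its hom-category from $u$ to $u'$ is the comma category of pairs $(x\colon a\to a',\ \delta\colon u'\To xu)$. The coslice and its projection to $\E$ are functorial in $(\E,e)$; see \cite{GHL,AHM}. Let $\J_B\subseteq B{\downarrow}\X$ be full on the 1-cells of $\Sg$.

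\begin{definition}
A \df{$\Sg$-cospan} $(f,r)$ from $A$ to $B$ is a diagram $A\xrightarrow fI\xleftarrow rB$ with $r\in\Sg$. These are the objects of the Grothendieck construction of the functor $r\mapsto\X(A,I)$ on $\J_B$. Its hom-category $T(a,b)$ from $a=(f,r)$ to $b=(g,t)$ consists of the triples
\[
(x\colon I\to J,\quad\delta\colon t\To xr,\quad\alpha\colon xf\To g)
\]
and the 2-cells $x\To y$ compatible with them. Let $\Csp(A,B)$ be the $n$-category with the same objects and with mapping spaces the truncated classifying spaces
\begin{equation}\label{eq:map}
\Map(a,b)=\tau\,|T(a,b)|\;\simeq\;\tau\colim_{(x,\delta)\in\J_B(r,t)^\op}\Map(xf,g).
\end{equation}
Precomposition, $h^*(f,r)=(fh,r)$, makes $\Csp(-,B)$ a presheaf.
\end{definition}

Two kinds of morphisms will be important. An extension $(1,z,\epsilon)\colon t\to t'$ gives an \df{extension morphism} $(z,\epsilon,\id)\colon(g,t)\to(zg,t')$. These are closed under composition, and the extension morphisms out of $h^*b$ are exactly the images of those out of $b$. Secondly, a square $\sigma\colon s\to s'$ between 1-cells of $\Sg$ and a 1-cell $r\colon B\to C$ of $\Sg$ give
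\[
\eta_{\sigma,r}=(s',\id,\sigma)\colon(f,r)\longrightarrow s^*(f',s'r).
\]
For the identity square on $r$ and the 1-cell $1_B$, this is $\eta_r\colon(1,1)\to r^*(1,r)$.

A \emph{lifting problem} for a map of spaces $p$ is a commutative square from $\partial\Delta^k\to\Delta^k$ to $p$, with $k\ge0$. A \emph{solution} is a diagonal filler. The map $p$ is an equivalence if and only if all lifting problems have solutions. A transformation $\phi$ between space-valued functors on $\Csp(A,B)$ is a \df{local equivalence} if each lifting problem for a component $\phi_b$ acquires a solution after composition with some extension morphism $b\to b'$.

\begin{definition}\label{def:calculus}
A system $\Sg$ admits a \df{calculus of adjoint fractions} if the following hold.
\begin{enumerate}
\item[(1)] \textbf{Square.} For every $s\colon A\to A'$ in $\Sg$ and every $f\colon A\to C$ there is a $\Sg$-square $(f,f',\sigma)\colon s\to s'$.
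\item[(2)] \textbf{Universality.} For every $\Sg$-square $(f,f',\sigma)\colon s\to s'$ and every $r\colon B\to C$ in $\Sg$, composition with $\eta_{\sigma,r}$ is a local equivalence
\begin{equation}\label{eq:univ}
\Map\big((f',s'r),-\big)\longrightarrow\Map\big((f,r),s^*(-)\big).
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}
For bicategories ($n=1$) these conditions are elementary. A morphism of $\Csp(A,B)$ is a triple modulo the equivalence relation generated by
\[
(x,\ \delta,\ \beta\cdot\theta f)\sim(y,\ \theta r\cdot\delta,\ \beta)\qquad\text{for }\theta\colon x\To y .
\]
Only $k=0$ and $k=1$ matter, and Universality says two things. First, every triple $(f,r)\to(gs,t)$ is, after an extension of $t$, equivalent to $(ys',\delta,\beta s\cdot y\sigma)$ for some triple $(y,\delta,\beta)\colon(f',s'r)\to(g,t)$. Secondly, any two such $(y,\delta,\beta)$ become equivalent after a further extension. For $n=0$ only the first statement is needed.
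\end{remark}

The next lemma is convenient for checking Universality. Following Guitart \cite{Guitart,Malt}, call a presheaf $U$ \emph{exact at} $\sigma$ if, for each $\alpha\colon f^*x\to s^*g$ in $U(A)$, the $\infty$-category of factorisations $(y,\xi,\beta)$ of $\alpha$ as
\[
f^*x\xrightarrow{f^*\xi}f^*s'^*y\xrightarrow{\sigma^*}s^*f'^*y\xrightarrow{s^*\beta}s^*g
\]
is weakly contractible. This holds if $s^*$ and $s'^*$ have left adjoints and the mate $s_!f^*\to f'^*s'_!$ is invertible, because $y=s'_!x$ then gives an initial factorisation.

\begin{lemma}\label{lem:criterion}
Suppose that each $t\colon B\to J$ in $\Sg$ is the initial vertex of a filtered diagram $(t_i\colon B\to J_i)$ of commutative triangles under $B$, such that each $t\to t_i$ is an extension and $U=\colim_i\yo J_i$ is exact at all $\Sg$-squares. Then $\Sg$ satisfies Universality.
\end{lemma}

\begin{proof}
Fix $b=(g,t)$, with extensions $b_i$, and write $g,t$ also for their images in $U$. For $a=(f,r)$, the filtered colimit of the $T(a,s^*b_i)$ is the $\infty$-category of triples $(x\in U(C),\ t\to r^*x,\ f^*x\to s^*g)$. There is a similar description for $a'=(f',s'r)$. Composition with $\eta_{\sigma,r}$ induces
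\[
\colim_iT(a',b_i)\to\colim_iT(a,s^*b_i),\qquad(y,\delta,\beta)\mapsto(s'^*y,\ \delta,\ s^*\beta\cdot\sigma^*).
\]
The comma category of this functor under $(x,\delta,\alpha)$ is the $\infty$-category of factorisations of $\alpha$. By Quillen's Theorem~A, the functor is an equivalence on classifying spaces. So every lifting problem for \eqref{eq:univ} at $b$ is solved in the filtered colimit, and hence at some $b_i$.
\end{proof}

\begin{example}\label{ex}
\begin{enumerate}
\item \textbf{Lax fractions.} The calculus of left lax fractions of \cite{MS} is a calculus of adjoint fractions for every $n\ge1$, as we show in Section~\ref{sec:laris}. By \cite[\S2]{MS}, this includes the calculi of Gabriel--Zisman and Pronk.

\item \textbf{Cospans.} Let $n=\infty$ and let $\X$ be an $\infty$-category with pushouts. Take a class of morphisms containing the identities and closed under composition and pushout, together with the pushout squares. Pullback squares of spaces are exact, so Lemma~\ref{lem:criterion} applies to constant diagrams. Here $\Csp(A,B)$ is the usual $\infty$-category of cospans, and all extensions are invertible.

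\item \textbf{Cocomma squares.} Let $\X$ have cocomma objects. Take all 1-cells, and all squares at which every representable presheaf is exact. Exactness amounts to base change for Kan extensions of space-valued functors. It is therefore stable under pasting and holds for comma squares \cite{Guitart,Malt}. So $\Sg$ is a system, cocomma squares give Square, and Lemma~\ref{lem:criterion} applies to constant diagrams. In general neither the squares nor the resulting units are invertible.
\end{enumerate}
\end{example}

We close the section with the rules for local equivalences that will be needed later.

\begin{proposition}\label{prop:rules}
The following rules hold.
\begin{enumerate}
\item[\rm Rule 1.] If $\psi$ and $\psi\phi$ are local equivalences, then so is $\phi$.
\item[\rm Rule 2.] Let $w$ be a morphism of $\Csp(K,B)$ and let $f\colon A\to K$. If $\Map(w,-)$ is a local equivalence, then so is $\Map(f^*w,-)$.
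\item[\rm Rule 3.] If $\Sg$ satisfies Universality, then $\Map(w,-)$ is a local equivalence for every extension morphism $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Since extensions compose, a local equivalence solves lifting problems for every finite CW pair $(V,V')$ after an extension, one cell at a time. A problem for $\phi$ and $(V,V')$ gives one for $\psi\phi$, which has a solution $\ell$ after an extension. Now $\phi\ell$ and the given map out of $V$ agree on $V'$, and their images under $\psi$ are homotopic relative to $V'$. Lifting this homotopy is a finite lifting problem for $\psi$. After a further extension it is solved, and then $\ell$ solves the original problem.

2. Write $w\colon a\to a'$, and fix $b=(g,t)$ with $t\colon B\to J$. Let $E$ be the comma category of pairs $(h\colon K\to J,\ hf\To g)$. Define $D\colon E\to\Csp(K,B)$ by $D(h,hf\To g)=(h,t)$. The evident cocone $f^*D\to b$ induces a map
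\begin{equation}\label{eq:coyoneda}
\tau\colim_E\Map(a,D-)\longrightarrow\Map(f^*a,b),
\end{equation}
natural in $a$. It is an equivalence. Indeed, by \eqref{eq:map} and interchange of colimits, this reduces to $\colim_E\Map(q,h)\simeq\Map(qf,g)$ for $q\colon K\to J$, which is the co-Yoneda lemma.

The transformation $\Map(a',D-)\to\Map(a,D-)$ is a filtered colimit of transformations $V'\to V$ between finite colimits of corepresentable functors on $E$. By \eqref{eq:coyoneda}, a lifting problem for $\Map(f^*w,b)$ factors through $\tau\colim V'\to\tau\colim V$ for one of these. Using a mapping cylinder, we obtain $V$ from $V'$ by attaching finitely many cells $\Map_E(e,-)\times(\partial\Delta^j\to\Delta^j)$.

An extension $z\colon t\to t'$ gives a transformation from $D$ to the diagram $D_z$ with values $(zh,t')$. It is compatible with the cocones to $b$ and to $(zg,t')$. Lifting over one cell is a lifting problem for $\Map(w,-)$ at a cospan with denominator $t'$, and so can be done after extending $t'$. Treating the cells in turn, we find a single $z$ and a diagonal filler $V\to\Map(a',D_z-)$. Its colimit over $E$, followed by the cocone, solves the given problem at $(zg,t')$.

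3. Let $w\colon(f,r)\to(xf,r')$ come from the $\Sg$-square $\delta=(1,x,\delta)\colon r\to r'$. Then $w=f^*w_0$ with $w_0\colon(1,r)\to(x,r')$. Consider
\[
\Map\big((x,r'),-\big)\xrightarrow{w_0}\Map\big((1,r),-\big)\xrightarrow{\eta_r}\Map\big((1,1),r^*(-)\big).
\]
The composite is induced by the triple $(xr,\delta,\id)$. The 2-cell $\delta$ connects this triple to $(r',\id,\delta)=\eta_{\delta,1}$. Hence the second map and the composite are local equivalences by Universality. Now apply Rules 1 and 2.
\end{proof}

\section{The categories of adjoint fractions}

\subsection{The hom-categories}\label{sec:hom}

Let $\Fr(A,B)$ be the localisation of $\Csp(A,B)$, in $\Cat_n$, at the extension morphisms. We call it the \df{category of fractions} from $A$ to $B$.

The lax colimit of a diagram of $\infty$-categories indexed by an $(\infty,2)$-category is its Grothendieck construction with all 2-cells inverted, and lax colimits of presheaves are computed pointwise \cite[\S5]{AHM}. Thus $\Csp(-,B)$ is the lax colimit in $\Ps$ of the diagram $(r\colon B\to I)\mapsto\yo I$ on $\J_B$. A transformation out of the presheaf $\Fr(-,B)$ is a transformation out of $\Csp(-,B)$ which inverts the extension morphisms.

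For a presheaf $M$ and a 1-cell $s$, call $u\colon m\to s^*m'$ \df{universal} if it induces equivalences $\Map(m',p)\simeq\Map(m,s^*p)$ for all $p$. Directly from the definition:
\begin{equation}\label{eq:cancel}
\text{if $u\colon m\to r^*m'$ is universal, then $v\colon m'\to s^*m''$ is universal if and only if $r^*v\cdot u$ is.}
\end{equation}
Let $\Ext(b)$ be the full subcategory of the coslice of $\Csp(A,B)$ under $b$ on the extension morphisms.

\begin{proposition}\label{prop:roofs}
Suppose that $\Sg$ satisfies Universality.
\begin{enumerate}
\item[\rm(1)] Each $\Ext(b)$ is filtered, and
\begin{equation}\label{eq:roofs}
\Map_\Fr(a,b)\simeq\colim_{b'\in\Ext(b)}\Map_\Csp(a,b').
\end{equation}
In particular, $\Map_\Csp(a,-)\to\Map_\Fr(a,-)$ is a local equivalence.
\item[\rm(2)] For every $\Sg$-square $\sigma$, the arrows $\eta_{\sigma,r}$ are universal in $\Fr(-,B)$.
\end{enumerate}
\end{proposition}

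\begin{proof}
(1) A non-empty $\infty$-category is filtered if any two objects map to a common one and every map $S^k\to\Map(w,v)$ becomes null-homotopic after composition with some $v\to v'$ \cite[5.3.1.1, 5.3.1.13]{HTT}. For $w\colon b\to b_1$ and $v\colon b\to b_2$ in $\Ext(b)$, the space $\Map(w,v)$ is the fibre over $v$ of $\Map(b_1,b_2)\to\Map(b,b_2)$. So both conditions follow from Rule~3.

A lifting problem in a filtered colimit comes from some stage. It follows that
\begin{equation}\label{eq:plus}
\text{the colimit over $\Ext(b)$ takes local equivalences to equivalences.}
\end{equation}
Moreover, a functor $G$ which inverts extension morphisms inverts all morphisms of $\Ext(b)$, so its limit and colimit over $\Ext(b)$ are both $G(b)$.

We now argue as in \cite[\S7.2]{Cisinski}. By Rule~3 and \eqref{eq:plus}, the space-valued presheaf $H=\colim_{b'}\Map(-,b')$ on $\Csp(A,B)$ inverts extension morphisms. For any other such presheaf $N$ we have $\Map(H,N)\simeq\lim_{b'}N(b')\simeq N(b)$. So $H$ is represented by $b$ on the $\infty$-categorical localisation. Its values are $(n-1)$-truncated, so this localisation is already $\Fr(A,B)$. This proves \eqref{eq:roofs}, and the last assertion follows by passing to a stage of the colimit.

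(2) Put $a=(f,r)$ and $a'=(f',s'r)$. Consider the square of functors on $\Csp(A',B)$
\begin{equation}\label{eq:square}
\begin{tikzcd}
\Map_\Csp(a',-)\ar[r]\ar[d]&\Map_\Csp(a,s^*(-))\ar[d]\\
\Map_\Fr(a',-)\ar[r]&\Map_\Fr(a,s^*(-)).
\end{tikzcd}
\end{equation}
The top map is a local equivalence by Universality, and the vertical maps are so by (1). The bottom functors invert extension morphisms. By \eqref{eq:plus}, the bottom map is an equivalence at every $b$.
\end{proof}

For $n=1$, formula \eqref{eq:roofs} says that the morphisms of $\Fr(A,B)$ are the Gabriel--Zisman fractions $a\to b'\leftarrow b$.

\subsection{The comparison functors}

For the moment let $\Sg$ be any class. A functor $F\colon\X\to\Y$ is \df{adjointable} if it takes the 1-cells of $\Sg$ to left adjoints and the $\Sg$-squares to BC squares. Let $\Fun_\Sg(\X,\Y)$ consist of these functors, the transformations whose naturality squares at the 1-cells of $\Sg$ are BC squares, and all modifications. The following existence statement is formal and well known; compare \cite{Abellan,Chu}.

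\begin{proposition}
There is an essentially surjective adjointable functor $P_\Sg\colon\X\to\Loc$ to an $(n+1,2)$-category such that restriction gives $\Fun(\Loc,\Y)\simeq\Fun_\Sg(\X,\Y)$ for every $(n+1,2)$-category $\Y$.
\end{proposition}

\begin{proof}
The space of functors from the walking adjunction to $\Y$ is the space of left adjoints in $\Y$ \cite{RV}. Attach a walking adjunction to $\X$ along each 1-cell of $\Sg$, invert the mates of the $\Sg$-squares, and truncate the hom-categories. This gives the equivalence on spaces of objects. A 1-cell of $\Fun(\mathcal K,\Y)$ is a left adjoint if and only if its components are left adjoints and its naturality squares are BC squares \cite[\S4]{Haugseng}. So a functor $\X\to\Fun(\mathcal K,\Y)$ is adjointable exactly when its transpose lands in $\Fun_\Sg(\X,\Y)$. Replacing $\Y$ by $\Fun(\mathcal K,\Y)$ for all $\mathcal K$ gives the result.
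\end{proof}

Apply this with $\Y=\Cat_n^\op$. It identifies presheaves on $\Loc$ with a locally full sub-2-category $\Ps_\Sg\subseteq\Ps$. A presheaf $M$ lies in $\Ps_\Sg$ if and only if:
\begin{enumerate}
\item[(P1)] for each $s\colon A\to A'$ in $\Sg$ and $m\in M(A)$ there is a universal arrow $m\to s^*s_!m$;
\item[(P2)] for each $\Sg$-square $\sigma$ and universal $u\colon m\to s'^*m'$, the arrow $\sigma^*\cdot f^*u\colon f^*m\to s^*f'^*m'$ is universal.
\end{enumerate}
The 1-cells of $\Ps_\Sg$ are the transformations preserving universal arrows for the 1-cells of $\Sg$. By the Yoneda lemma, $\Loc$ is the full sub-2-category of $\Ps_\Sg$ on the presheaves $R_B=\Loc(-,B)$, and $R_B$ is \df{free on $B$}: evaluation at the identity gives $\Ps_\Sg(R_B,M)\simeq M(B)$.

Now let $\Sg$ be a system again. The next lemma is proved in Appendix~\ref{app:comparison}.

\begin{lemma}\label{lem:comparison}
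Let $M\in\Ps_\Sg$ and $m\in M(B)$. Up to equivalence, there is exactly one transformation $c\colon\Fr(-,B)\to M$ with $c(1,1)\simeq m$ and with all $c(\eta_r)$ universal. It satisfies $c(f,r)\simeq f^*r_!m$. If $M$ satisfies {\rm(P2)} for a square $\sigma$ between 1-cells of $\Sg$, then all $c(\eta_{\sigma,r})$ are universal.
\end{lemma}

For an adjointable $F\colon\X\to\Y$, take $M=\Y(F-,FB)$ and $m=1_{FB}$. We obtain the \df{comparison functors} $c_F\colon\Fr(A,B)\to\Y(FA,FB)$. Omitting $F$ from the notation, the construction gives
\[
c_F(f,r)=r_*f,\qquad c_F(x,\delta,\alpha)=\big(r_*f\overset{\delta_*f}{\Longrightarrow}t_*xf\overset{t_*\alpha}{\Longrightarrow}t_*g\big).
\]
In particular, $c_F(\eta_{\sigma,1})\colon f\To s'_*f's$ is the transpose of the mate $\sigma_*$. We write $c_P$ when $F=P_\Sg$.

\section{The universal property}

We first give an exact criterion for the categories of fractions to be the hom-categories of $\Loc$.

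\begin{theorem}\label{thm:criterion}
Let $\Sg$ be a system satisfying Square, and let $B$ be an object. Then $c_P\colon\Fr(A,B)\to\Loc(A,B)$ is an equivalence for all $A$ if and only if $\eta_{\sigma,r}$ is universal in $\Fr(-,B)$ for all $\Sg$-squares $\sigma$ and all $r\colon B\to C$ in $\Sg$.
\end{theorem}

\begin{proof}
The arrows $c_P(\eta_{\sigma,r})$ are universal by Lemma~\ref{lem:comparison}, so the condition is necessary.

Assume that it holds. By Square, every object $(f,r)$ has a universal arrow $\eta_{\sigma,r}$ for each $s\in\Sg$ with domain $A$. This is (P1). Given a $\Sg$-square $(h,h',\rho)\colon s_0\to s$, we have
\[
\rho^*\cdot h^*\eta_{\sigma,r}=(s',\ \id,\ f'\rho\cdot\sigma h)=\eta_{\sigma\odot\rho,\,r},
\]
which is universal. As universal arrows are unique, this is (P2). Hence $\Fr(-,B)$ lies in $\Ps_\Sg$, and $c_P\colon\Fr(-,B)\to R_B$ is a 1-cell of $\Ps_\Sg$.

Since $R_B$ is free, there is $d\colon R_B\to\Fr(-,B)$ in $\Ps_\Sg$ with $d(1_B)\simeq(1,1)$, and $c_Pd\simeq\id$. Both $dc_P$ and the identity of $\Fr(-,B)$ fix $(1,1)$ and take each $\eta_r$ to a universal arrow. They are equivalent by Lemma~\ref{lem:comparison}.
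\end{proof}

\begin{definition}
An adjointable functor $F\colon\X\to\Y$ is \df{given by fractions} if:
\begin{enumerate}
\item[(F0)] $F$ is essentially surjective;
\item[(F1)] every 1-cell $FA\to FB$ is equivalent to $c_F(a)$ for some $\Sg$-cospan $a$;
\item[(F2)] for every $\Sg$-cospan $a$, the map $\Map_\Csp(a,-)\to\Map(c_Fa,c_F(-))$ is a local equivalence.
\end{enumerate}
\end{definition}

For $n=1$, condition (F2) says that each 2-cell between fractions comes from a triple after an extension of its target, and that two triples giving the same 2-cell become equivalent after an extension.

Let $\Sg_F$ be the system with the same 1-cells as $\Sg$ and with all squares between them that $F$ takes to BC squares. We call $\Sg_{P_\Sg}$ the \df{saturation} of $\Sg$. It has the same adjointable functors as $\Sg$, and hence the same universal solution.

\begin{theorem}\label{thm:main}
Let $\Sg$ be a system in an $(n+1,2)$-category $\X$, where $0\le n\le\infty$.
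\begin{enumerate}
\item[\rm(a)] Suppose that $\Sg$ admits a calculus of adjoint fractions. Then $\Loc(A,B)\simeq\Fr(A,B)$ for all $A$ and $B$, the 2-cells are computed by \eqref{eq:roofs}, and $P_\Sg$ is given by fractions.
\item[\rm(b)] Under the same hypothesis, an adjointable $F\colon\X\to\Y$ induces an equivalence $\Loc\to\Y$ if and only if it is given by fractions.
\item[\rm(c)] Conversely, suppose that some adjointable $F\colon\X\to\Y$ is given by fractions. Then $\Sg$ satisfies Universality, $\Sg_F$ admits a calculus of adjoint fractions, and $\Y\simeq\X[(\Sg_F)_*]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Combine Proposition~\ref{prop:roofs} with Theorem~\ref{thm:criterion}.

(b) The induced functor $H\colon\Loc\to\Y$ satisfies $Hc_P\simeq c_F$, by Lemma~\ref{lem:comparison}. If $H$ is an equivalence, then $F$ is given by fractions by (a). Conversely, (F0) and (F1) make $H$ essentially surjective on objects and on hom-categories. By (F2) and \eqref{eq:plus}, the space $\Map(c_Fa,c_Fb)$ is the colimit in \eqref{eq:roofs}. So $H$ is fully faithful on hom-categories.

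(c) Let $\sigma$ be a square of $\Sg_F$. In diagram \eqref{eq:square}, replace the bottom row by
\[
\Map(c_Fa',c_F(-))\longrightarrow\Map(c_Fa,s^*c_F(-)).
\]
This is an equivalence, because $c_F(\eta_{\sigma,r})$ is universal. The vertical maps are local equivalences by (F2), and so the top map is one by Rule~1. This gives Universality for $\Sg$. It also gives Universality for $\Sg_F$, which has the same categories $\Csp(A,B)$ and more extensions.

For Square, take $s\colon A\to A'$ in $\Sg$ and $f\colon A\to C$. By (F1), $(Ff)(Fs)_*\simeq c_F(g,t)$ for some $\Sg$-cospan $(g,t)$ from $A'$ to $C$. So there is a universal arrow $c_F(f,1)\to s^*c_F(g,t)$. By (F2), after replacing $(g,t)$ by an extension, this arrow comes from a triple $(x,\delta,\alpha)\colon(f,1)\to(gs,t)$. Put
\[
\sigma=\alpha\cdot\delta f\colon tf\To gs .
\]
The 2-cell $\delta\colon t\To x$ connects $\eta_{\sigma,1}$ to our triple. Hence $c_F(\eta_{\sigma,1})$ is universal, which means that the mate of $F\sigma$ is invertible. Thus $(f,g,\sigma)\colon s\to t$ lies in $\Sg_F$.

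Finally, $F$ is also given by fractions relative to $\Sg_F$, so (b) applies.
\end{proof}

\begin{corollary}
Let $\Sg$ be a system which satisfies Square or equals its saturation. Then $P_\Sg$ is given by fractions if and only if $\Sg$ admits a calculus of adjoint fractions.
\end{corollary}

\begin{proof}
Apply (a), and (c) with $F=P_\Sg$.
\end{proof}

\begin{remark}
Saturation cannot be avoided in the converse. If $\X$ is the category $0\to1$ and $\Sg$ has only identity 1-cells and identity squares, then $P_\Sg$ is the identity and is given by fractions, but Square fails.

Under the calculus, $(g,t)\circ(f,r)\simeq(g'f,r't)$ for any $\Sg$-square $(g,g',\sigma)\colon r\to r'$, by means of the mate of $\sigma$. No associativity constraints have to be checked, since $\Loc$ is the full sub-2-category of $\Ps_\Sg$ on the presheaves $\Fr(-,B)$.
\end{remark}

\begin{example}
\textbf{Relations.} Theorem~\ref{thm:criterion} also applies when \eqref{eq:roofs} is not available. Let $\X$ be the opposite of a regular category $\mathcal R$. Take all morphisms, and the commutative squares of $\mathcal R$ whose comparison map to the pullback is a regular epimorphism. Then $\Fr(A,B)^\op$ is the localisation of $\mathcal R/(A\times B)$ at the regular epimorphisms. Taking images is a reflection which inverts these and whose units are among them. So the localisation is the poset of relations from $A$ to $B$, for every $n$. The arrows $\eta_{\sigma,r}$ are universal because images are stable under pullback. Thus the universal solution has these posets of relations, with the reverse order, as its hom-categories, even for $n=\infty$.
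\end{example}

\section{Laris and \texorpdfstring{$\Sg$}{Sigma}-paths}\label{sec:laris}

We now compare our calculus with that of \cite{MS}. We first state their axioms in a form suited to every $n$.

\begin{definition}
A system $\Sg$, all of whose squares contain invertible 2-cells, admits a \df{lari calculus} if it satisfies Square and the following conditions.
\begin{enumerate}
\item[(1)] \textbf{Identity.} For $s\colon A\to A'$ in $\Sg$, the square $(1,s,\id)\colon1_A\to s$ is a $\Sg$-square.
\item[(2)] \textbf{Composition.} The $\Sg$-squares are closed under horizontal pasting.
\item[(3)] \textbf{Insertion.} Let $(f,f',\sigma)\colon s\to s'$ be a $\Sg$-square and let $g$ be parallel to $f'$. Every lifting problem for $\Map(f',g)\to\Map(f's,gs)$ acquires a solution after whiskering with some extension of $s'$.
\end{enumerate}
\end{definition}

In a 2-category, Insertion for $k=0$ and $k=1$ is given by the axioms Equi-insertion and Equification of \cite[Definition~2.1]{MS}. For $k\ge2$ it is automatic, since the 2-cells form sets. Their Repletion and Composition axioms give closure under invertible 2-cells. Hence a calculus of left lax fractions in their sense is a lari calculus for every $n\ge1$.

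Let $\D_B$ be the $\infty$-category of 1-cells $r\colon B\to I$ of $\Sg$ and extensions between them. Its mapping spaces are unions of components of those of the ordinary coslice under $B$.

For a presheaf $M$, call $m'$ \df{$s^*$-initial} if $\Map(m',p)\simeq\Map(s^*m',s^*p)$ for all $p$. This says that the identity of $s^*m'$ is universal. An $s^*$-initial lift of a given object, if there is one, is unique up to a contractible space of choices. If all objects have $r^*$-initial and $s^*$-initial lifts, then \eqref{eq:cancel} and uniqueness give:
\begin{equation}\label{eq:initial}
\text{$m''$ is $(sr)^*$-initial if and only if $m''$ is $s^*$-initial and $s^*m''$ is $r^*$-initial.}
\end{equation}
For a lari calculus, (P2) applied to the Identity squares makes universal arrows invertible. So (P1) says that $s^*$-initial lifts exist, and (P2) says that $f'^*$ takes $s'^*$-initial objects to $s^*$-initial ones.

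\begin{theorem}\label{thm:lari}
If $\Sg$ admits a lari calculus, then it admits a calculus of adjoint fractions. Moreover, each $\D_B$ is filtered, and $f\mapsto r_*f$ induces an equivalence
\[
\colim_{(r\colon B\to I)\in\D_B}\X(A,I)\;\simeq\;\Loc(A,B).
\]
\end{theorem}

\begin{proof}
Pasting horizontally with the identity square on $r$ gives two facts. For composable $r,s\in\Sg$, the 1-cell $s$ is an extension $r\to sr$. Also, every extension of $s$ is an extension of $sr$.

(1) \emph{$\D_B$ is filtered.} It contains $1_B$. Given $r$ and $t$, choose a $\Sg$-square $(t,t',\sigma)\colon r\to r'$. Its horizontal pasting with the Identity square $1_B\to t$ is an extension $r\to r't$, and $r'$ is an extension $t\to r't$.

Let $\Phi(r,t)$ be the fibre over $t$ of $r^*\colon\X(I,J)\to\X(B,J)$. The space $\D_B(r,t)$ is a union of components of its core. Let $x\in\D_B(r,t)$ and $y\in\Phi(r,t)$. By Insertion for the $\Sg$-square $x$,
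\begin{equation}\label{eq:locinit}
\text{every map $\partial\Delta^k\to\Map_\Phi(x,y)$ extends to $\Delta^k$ after an extension of $t$.}
\end{equation}
If $y$ also lies in $\D_B(r,t)$, then any $x\to y$ becomes invertible after an extension. Indeed, $k=0$ provides a morphism back, and $k=1$ identifies both composites with identities.

Now take $\gamma\colon S^k\to\D_B(r,t)$ and a point $x$ in its image. Applying \eqref{eq:locinit} to the cells of $S^k$, we obtain, after an extension, a natural transformation from the constant map at $x$ to $\gamma$. After a further extension it is invertible, and so it is a null-homotopy. Thus $\D_B$ is filtered.

(2) \emph{The presheaf $U=\colim_{r\in\D_B}\yo I$ lies in $\Ps_\Sg$.} Write $[f,r]$ for the image of $f\colon A\to I$ in $U(A)$. Let $(f,f',\sigma)\colon s\to s'$ be a $\Sg$-square and let $r\colon B\to C$ be in $\Sg$. Then $s^*[f',s'r]\simeq[f,r]$. We claim that $[f',s'r]$ is $s^*$-initial.

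Any lifting problem testing this comes from one for
\[
\Map(zf',g)\to\Map(zf's,gs),
\]
for some extension $z\colon s'r\to t$ and some $g$. Choose a $\Sg$-square $(zs',z',\rho)\colon s'\to s''$. By Insertion, after replacing $s''$ by an extension, there is $\theta\colon z'\To s''z$ with $\theta s'\simeq\rho^{-1}$. Both $z'$ and $s''z$ are extensions $s'r\to s''t$. For $z'$, this is seen by pasting the extension $zs'\colon r\to t$ horizontally with $\rho$. As $\theta$ is a morphism between them in $\Phi(s'r,s''t)$, it becomes invertible in $U$ by (1).

Whisker the problem with $s''$ and precompose it with $\theta f'$. We obtain a lifting problem for $\Map(z'f',s''g)\to\Map(z'f's,s''gs)$, equivalent in $U$ to the original one. By Insertion for $\rho\odot\sigma$, it is solved after an extension of $s''$, and this is also an extension of $s''t$. The claim follows.

With Square, the claim gives (P1). For a $\Sg$-square $(h,h',\lambda)\colon s_0\to s$, the claim for $\sigma\odot\lambda$ shows that $h'^*[f',s'r]$ is $s_0^*$-initial. This is (P2).

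In particular, $U$ is exact at all $\Sg$-squares. The coslice $t/\D_B$ is filtered and cofinal in $\D_B$, so Lemma~\ref{lem:criterion} gives Universality.

(3) \emph{$U$ is free on $B$.} Let $M\in\Ps_\Sg$ and $m\in M(B)$. Transformations $\phi\colon U\to M$ with $\phi[1,1]\simeq m$ form the limit, over $r\in\D_B$, of the fibres of $r^*$ over $m$. In each fibre the $r^*$-initial objects form a contractible space, and the transition functors preserve them by (P2). So, up to equivalence, there is exactly one such $\phi$ for which every $\phi[1,r]$ is $r^*$-initial.

This $\phi$ is a 1-cell of $\Ps_\Sg$. Indeed, $\phi[1,s'r]$ is $s'^*$-initial by \eqref{eq:initial}, and so $\phi[f',s'r]$ is $s^*$-initial by (P2). We thus obtain $c\colon U\to R_B$ and, by freeness, $d\colon R_B\to U$, both in $\Ps_\Sg$. We have $cd\simeq\id$ by freeness. Since $[1,r]$ is $r^*$-initial by (2), the uniqueness just proved gives $dc\simeq\id$.
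\end{proof}

\begin{corollary}\label{cor:MS}
Let $\X$ be a 2-category and let $\Sg$ admit a calculus of left lax fractions in the sense of \cite{MS}. Then the universal solution among all $(\infty,2)$-categories is a bicategory, with the hom-categories of \cite[\S3.1]{MS}. Hence the bicategory of lax fractions of \cite{MS} has its universal property among all $(\infty,2)$-categories.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lari} with $n=\infty$. A filtered colimit of ordinary categories is an ordinary category, so $\Loc$ is a bicategory. In this colimit, a morphism $[f,r]\to[g,s]$ is represented by extensions $(1,x_1,\delta_1)\colon r\to t$ and $(1,x_2,\delta_2)\colon s\to t$ and a 2-cell $\alpha\colon x_1f\To x_2g$. Two representatives are identified when they agree at a later stage. These are the 2-morphisms and the relation $\approx$ of \cite[Definitions~3.1 and~3.2]{MS}. In both descriptions one composes by passing to a common stage. The corresponding 2-cell of $\Loc$ is
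\begin{equation}\label{eq:MScell}
(\delta_{2*}g)^{-1}\cdot(t_*\alpha)\cdot(\delta_{1*}f)\colon r_*f\To s_*g .
\end{equation}
Finally, $\Loc$ is in particular universal among bicategories. So it is biequivalent under $\X$ to the bicategory of \cite[Theorem~4.6]{MS}.
\end{proof}

We recall some notions from \cite[\S3.2]{MS}. A \emph{$\Sg$-scheme} of level $k$ is a staircase tiled by $\Sg$-squares, with left border a zigzag $(r_1,g_1,\dots,r_k,g_k)$ and right border a $\Sg$-cospan $(l,m)$. A \emph{$\Sg$-step} replaces a $\Sg$-square at the lower right corner by another one on the same span. It determines an \emph{$\Omega$ 2-cell} between the right borders, recalled in the proof below. A \emph{$\Sg$-path} is a sequence of steps, and two paths are \emph{equivalent} if their composite $\Omega$ 2-cells agree. In level~3, Manuell and Sousa prove the equivalence of paths of length two and of certain special paths, and they conjecture it for paths of any length.

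\begin{theorem}
In the situation of Corollary~\ref{cor:MS}, any two $\Sg$-paths between the same two $\Sg$-schemes, of any level, are equivalent.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:MS}, we may compare 2-cells through \eqref{eq:MScell}. Pasting the mates of the tiles of a scheme $S$ gives an invertible 2-cell
\[
\mu_S\colon g_kr_{k*}\cdots g_1r_{1*}\To m_*l .
\]
Mates respect pasting, so $\mu_S$ is unchanged when tiles are composed or subdivided.

Take $\Sg$-squares $(g,h_i,\sigma_i)\colon r\to r_i'$ for $i=1,2$. Their $\Omega$ 2-cell is represented by extensions $(1,d_i,\delta_i)\colon r'_i\to d$ and an invertible $\theta\colon d_1h_1\To d_2h_2$ such that $\theta r\cdot(\delta_1\odot\sigma_1)=\delta_2\odot\sigma_2$. Taking mates gives
\[
(d_*\theta)\cdot(\delta_{1*}h_1)\cdot\sigma_{1*}=(\delta_{2*}h_2)\cdot\sigma_{2*}.
\]
By \eqref{eq:MScell}, the $\Omega$ 2-cell is $\sigma_{2*}\cdot\sigma_{1*}^{-1}$.

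For a step $S\rightsquigarrow S'$ replacing $\sigma_1$ by $\sigma_2$, this representative is precomposed with the unchanged parts $l_0$ and $m_0$ of the right border. By \eqref{eq:MScell}, this whiskers the 2-cell with $l_0$ and $m_{0*}$. The tiles outside the corner contribute the same factor to $\mu_S$ and $\mu_{S'}$. Hence the step gives $\mu_{S'}\cdot\mu_S^{-1}$, and every path from $S$ to $S''$ gives $\mu_{S''}\cdot\mu_S^{-1}$.
\end{proof}

\section{Arbitrary classes of morphisms and squares}\label{sec:arbitrary}

In this section $\Sg$ is any class of 1-cells and squares, with no axioms at all. We enlarge $\X$ so that a lari calculus can be generated from $\Sg$. The operations below are modelled on the construction of Kan-injective reflections in \cite{ASV,DLS}, and the use of cylinders follows \cite{DLS}. For order-enriched categories, the link between Kan injectivity and lax fractions is due to Sousa \cite{Sousa}.

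Let $\wh\X\subseteq\Ps$ be the closure of the representables under pushouts and tensors with finite $\infty$-categories. It is a small $(n+1,2)$-category. For a presheaf $M$ on $\X$, let $\wh M=\Ps(-,M)$, a presheaf on $\wh\X$. This is the right Kan extension of $M$ along the fully faithful functor $\X\to\wh\X$, so $M\mapsto\wh M$ is fully faithful. It also preserves filtered colimits, since in $\Cat_n$ these commute with pullbacks and finite cotensors.

For $s\colon A\to A'$ in $\Sg$, form the \emph{cylinder}
\[
\Cyl(s)=([1]\otimes\yo A)\sqcup_{\{1\}\otimes\yo A}\yo A',
\]
and let $i_s\colon\yo A\to\Cyl(s)$ be the inclusion at $0$. Then $\wh M(\Cyl(s))$ is the comma category of triples $(m,m',u\colon m\to s^*m')$. A $\Sg$-square $\sigma\colon s\to s'$ induces a commutative square $\Cyl(\sigma)\colon i_s\to i_{s'}$, which acts by $(m,m',u)\mapsto(f^*m,\ f'^*m',\ \sigma^*\cdot f^*u)$.

For a space $K$, let $[K]$ be the $\infty$-category with objects $0$ and $1$, with $\Map(0,1)=K$, and with no other non-identity morphisms. For $s\colon A\to A'$ in $\wh\X$ and $k\ge0$, consider the 1-cell
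\[
\ell\colon N=\big([\partial\Delta^k]\otimes A'\big)\sqcup_{[\partial\Delta^k]\otimes A}\big([\Delta^k]\otimes A\big)\longrightarrow[\Delta^k]\otimes A'.
\]
A lifting problem as in Insertion is a 1-cell $N\to C'$ restricting to $f'$ at $0$ and to $g$ at $1$. A solution is an extension of this 1-cell along $\ell$.

Let $\wh\Sg$ be the smallest system in $\wh\X$ which contains all $i_s$ and $\Cyl(\sigma)$, satisfies Identity and Composition, and is closed under the following operations.
\begin{enumerate}
\item[(Po)] Any pushout of a 1-cell of $\wh\Sg$ belongs to $\wh\Sg$, and so does the pushout square.
\item[(In)] Given a $\wh\Sg$-square $s\to s'$ and a lifting problem $N\to C'$ as above, let $z\colon C'\to E$ be the pushout of $\ell$. Then $zs'$ and the square $(1,z,\id)\colon s'\to zs'$ belong to $\wh\Sg$.
\end{enumerate}
These operations give Square and Insertion, so $\wh\Sg$ admits a lari calculus. The next lemma, proved in Appendix~\ref{app:sound}, says that they impose no new conditions on presheaves on $\X$.

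\begin{lemma}\label{lem:sound}
A presheaf $M$ lies in $\Ps_\Sg$ if and only if $\wh M$ lies in $\Ps_{\wh\Sg}$. A transformation $\phi$ between such presheaves lies in $\Ps_\Sg$ if and only if $\wh\phi$ lies in $\Ps_{\wh\Sg}$.
\end{lemma}

\begin{theorem}
For every class $\Sg$ of 1-cells and squares, $\Loc$ is equivalent to the full sub-2-category of $\wh\X[\wh\Sg_*]$ on the objects of $\X$. Its hom-categories are the filtered colimits
\[
\Loc(A,B)\;\simeq\;\colim_{(r\colon\yo B\to I)\in\D_{\yo B}}I(A),
\]
where $\D_{\yo B}$ is formed from $\wh\Sg$.
\end{theorem}

\begin{proof}
Put $U=\colim_{r}I$ in $\Ps$. Then $\wh U\simeq\colim_r\wh\X(-,I)$. By Theorem~\ref{thm:lari}, this lies in $\Ps_{\wh\Sg}$ and is free on $\yo B$. By Lemma~\ref{lem:sound}, $U$ lies in $\Ps_\Sg$, and $M\mapsto\wh M$ is a fully faithful functor $\Ps_\Sg\to\Ps_{\wh\Sg}$. Hence
\[
\Ps_\Sg(U,M)\simeq\Ps_{\wh\Sg}(\wh U,\wh M)\simeq\wh M(\yo B)\simeq M(B),
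\]
so $U\simeq R_B$. This is the formula. It also shows that the fully faithful functor takes the free object on $B$ to the free object on $\yo B$, which gives the first assertion.
\end{proof}

For $n=1$, the 2-category $\wh\X$ and the system $\wh\Sg$ satisfy the axioms of \cite{MS}. So every bicategory obtained by freely adding right adjoints, subject to any Beck--Chevalley conditions, is biequivalent to a full sub-bicategory of one of their bicategories of lax fractions.

\appendix

\section{Appendix: Proof of Lemma~\ref{lem:comparison}}\label{app:comparison}

Let $p\colon\J_B\to\X$ be the projection. Let $\E\to\X$ be the pullback along $\yo$ of the lax slice of $\Ps$ over $M$. Its objects are the pairs $(I,m_1)$ with $m_1\in M(I)$. Its hom-category from $(I,m_1)$ to $(J,m_2)$ is the left fibration over $\X(I,J)$ with fibre $\Map(m_1,x^*m_2)$ at $x$. A lax cocone from $\yo p$ to $M$ is the same as a functor $\J_B\to\E$ over $\X$. By Section~\ref{sec:hom}, such functors correspond to transformations $\Csp(-,B)\to M$.

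(1) Let $\mathcal K\subseteq(B,m){\downarrow}\E$ be full on the pairs $(r,\ u\colon m\to r^*m_1)$ with $r\in\Sg$ and $u$ universal. We claim that $\mathcal K\to\J_B$ is an equivalence.

It is essentially surjective by (P1). The hom-category from $(r,u)$ to $(t,\ u'\colon m\to t^*m_2)$ and the category $\J_B(r,t)$ are both left fibrations over $\X(I,J)$. The functor between them has as fibre over $(x,\delta)$ the space of arrows $v\colon m_1\to x^*m_2$ with a homotopy
\begin{equation}\label{eq:mate}
r^*v\cdot u\simeq\delta^*\cdot u'.
\end{equation}
This space is contractible, since $u$ is universal. The claim follows.

(2) \emph{Existence.} The composite $\J_B\simeq\mathcal K\to\E$ gives $c\colon\Csp(-,B)\to M$ with
\[
c(f,r)=f^*r_!m,\qquad c(x,\delta,\alpha)=\alpha^*\cdot f^*v,
\]
where $v\colon r_!m\to x^*t_!m$ is the mate determined by \eqref{eq:mate}. For an extension, $\delta^*\cdot u'$ is universal by (P2), so $v$ is invertible. Hence $c$ factors through $\Fr(-,B)$.

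For $(x,\delta)=(s',\id)\colon r\to s'r$, the arrow $v$ is universal by \eqref{eq:mate} and \eqref{eq:cancel}. Therefore $c(\eta_{\sigma,r})=\sigma^*\cdot f^*v$ is universal whenever (P2) holds for $\sigma$. This covers the arrows $\eta_r$, and clearly $c(1,1)\simeq m$.

(3) \emph{Uniqueness.} Write $o$ for the object $1_B$ of $\J_B$. The category $\J_B(o,r)$ consists of the 2-cells $r\To x$, so it has the initial object $j_r=(r,\id)$. Let $\J'\subseteq o{\downarrow}\J_B$ be full on the $j_r$. A 1-cell $j_r\to j_t$ is a 1-cell $\xi\colon r\to t$ together with a 2-cell $j_t\To\xi j_r$, and the space of such 2-cells is contractible. So the projection $\pi\colon\J'\to\J_B$ is an equivalence.

Let $c$ be any transformation with $c(1,1)\simeq m$ and all $c(\eta_r)$ universal. Let $\Gamma\colon\J_B\to\E$ be the corresponding functor over $\X$. Then $\Gamma(o)\simeq(B,m)$ and $\Gamma(j_r)=(r,c(\eta_r))$. Thus the induced functor on lax coslices restricts to $\Gamma'\colon\J'\to\mathcal K$.

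The functor $\Gamma'$ lifts the functor $\J'\to B{\downarrow}\X$ induced by $p$, which does not depend on $c$. By (1), such a lift is unique. By naturality of the projections, $\Gamma\pi$ is the composite of $\Gamma'$ with $\mathcal K\to\E$, as a functor over $\X$. Since $\pi$ is an equivalence, this determines $\Gamma$ over $\X$, and hence $c$. \qed

\section{Appendix: Proof of Lemma~\ref{lem:sound}}\label{app:sound}

Mapping spaces in $\wh M(\Cyl(s))$ are given by
\[
\Map\big((m,m',u),(p,p',v)\big)\simeq\Map(m,p)\times_{\Map(m,s^*p')}\Map(m',p').
\]
If $u$ is universal, then $(m,m',u)$ is therefore $i_s^*$-initial. Taking $v$ to be an identity gives the converse. So (P1) for $s$ says that $i_s^*$-initial lifts exist, and (P2) for $\sigma$ says that $\Cyl(\sigma)$ preserves them. Likewise, $\phi$ preserves universal arrows for $s$ if and only if $\wh\phi$ preserves $i_s^*$-initial objects. This proves both `if' statements.

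For the converses, call a 1-cell $s\colon A\to A'$ of $\wh\X$ \emph{sound} if two conditions hold: for all $M\in\Ps_\Sg$, every object of $\wh M(A)$ has an $s^*$-initial lift; and for all 1-cells $\phi$ of $\Ps_\Sg$, the transformation $\wh\phi$ preserves $s^*$-initial objects. Call a commutative square $(f,f',\sigma)\colon s\to s'$ between sound 1-cells \emph{sound} if, for all such $M$, the functor $f'^*$ takes $s'^*$-initial objects to $s^*$-initial ones. We must show that everything in $\wh\Sg$ is sound.

We have just seen that the generators are sound. So are identities, and soundness is preserved by invertible 2-cells and vertical pasting. By \eqref{eq:initial}, it is preserved by composition of 1-cells and by horizontal pasting. The Identity squares are sound because every object is $1^*$-initial. Two operations remain.

(Po) Let $s'$ be the pushout of a sound $s$ along $f$. Then $\wh M(C')\simeq\wh M(C)\times_{\wh M(A)}\wh M(A')$, and likewise for mapping spaces. So an object $m\in\wh M(C)$, paired with an $s^*$-initial lift of $f^*m$, is an $s'^*$-initial lift of $m$. By uniqueness, an object is $s'^*$-initial if and only if its image under $f'^*$ is $s^*$-initial. Hence $s'$ and the square are sound.

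(In) Let $(f,f',\sigma)\colon s\to s'$ be sound, and let $z\colon C'\to E$ be as in (In). Then
\begin{equation}\label{eq:pb}
\wh M(E)\simeq\wh M(C')\times_{\wh M(N)}\Fun([1],\wh M(A')).
\end{equation}
We first show that an arrow $u\colon u_0\to u_1$ of $\wh M(A')$ is $\ell^*$-initial whenever $u_0$ is $s^*$-initial. Let $v$ be another arrow. For any space $K$, the mapping space between the restrictions of $u$ and $v$ to $[K]$ is
\[
\Map(u_0,v_0)\times_{\Map(u_0,v_1)^K}\Map(u_1,v_1).
\]
As $u_0$ is $s^*$-initial, this is the pullback of the corresponding space for $s^*u$ and $s^*v$ along $\Map(u_1,v_1)\to\Map(s^*u_1,s^*v_1)$. Comparing $K=\Delta^k$ with $K=\partial\Delta^k$, the pasting law for pullbacks gives $\Map(u,v)\simeq\Map(\ell^*u,\ell^*v)$.

Now let $m\in\wh M(C)$, with $s'^*$-initial lift $m'$. The object $f'^*m'$ is $s^*$-initial. So the image of $m'$ in $\wh M(N)$ is a lifting problem for an equivalence, and it has a solution $u$. By the previous paragraph and \eqref{eq:pb}, the object $(m',u)$ is $z^*$-initial. By \eqref{eq:cancel}, it is a $(zs')^*$-initial lift of $m$. By uniqueness, an object $e\in\wh M(E)$ is $(zs')^*$-initial if and only if $z^*e$ is $s'^*$-initial. Hence $zs'$ and the square $(1,z,\id)$ are sound. \qed

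\end{document}
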